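\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\lp}{\ell_P}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title{Polarization of Light on Quantum Curved Spacetime and Covariant Back Reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the semiclassical Maxwell equations of Kozameh and Parisi on an arbitrary background, in geometric optics and to all orders in $\lp\omega$. The shear of the foliation mixes the two helicities, and at first order linearly polarized light becomes elliptical without rotating. We then let the geometry be dynamical. To all orders in $\lp$, a local rotationally invariant Maxwell energy density admits an anomaly free coupling to canonical gravity if and only if its dispersion relation is the standard one. Every such coupling is equivalent to the minimal one up to curvature terms, so it cannot affect the transport of polarization in geometric optics. The Kozameh--Parisi Hamiltonian is anomalous. We find the unique term that repairs it at first order, and a completion to all orders whose back reaction equations are covariant.
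\end{abstract}

\section{Introduction}

If space is discrete at the Planck scale, light should see it as a medium, and a medium has a rest frame. Whether that frame can be detected is among the few questions about quantum gravity that observations can address.

Does it show in the speed of light? In the model of Gambini and Pullin \cite{GP} the two helicities travel at different speeds, an effect that polarimetry bounds very tightly \cite{GK,Stecker}. Gleiser, Kozameh and Parisi \cite{GKP,KP04} identified the canonical momentum differently and obtained a Hamiltonian which, in spite of its Planck scale terms, gives the ordinary Maxwell equations in flat space. Operators that leave vacuum propagation unchanged also occur in the classification of \cite{KM}.

Does the frame reappear when spacetime is curved? Kozameh and Parisi \cite{KP} found that it does. They solved their equations at first order in $\lp$ for a matter dominated Robertson--Walker universe and reported a rotation of the polarization. They also showed that the equations are not covariant once the metric perturbation produced by the light is included. These last equations were left unsolved, and two questions remained: what change of polarization is predicted, and whether a covariant semiclassical approximation is possible at all.

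Several results bear on the second question. Closure of the constraint algebra fixes Einstein's dynamics and a common light cone when few derivatives are allowed \cite{HKT,BFO}, and the consistent deformations of Einstein--Yang--Mills Lagrangians are strongly restricted \cite{BBH}. The closest result to ours is that of Hertzberg and Sandora \cite{HS} (see also \cite{HLS}), who deduced the relativistic dispersion relation from soft graviton emission with any number of derivatives. Theirs is a necessary condition, obtained from vertices that do not change the particle species, and they leave the non linear theory open. The model of \cite{KP} passes this test. For effective Hamiltonians motivated by loop quantum gravity, covariance conditions have been formulated in \cite{BD} and solved mainly under symmetry reduction \cite{Duque,ZC}.

The purpose of this paper is to answer both questions, with no symmetry assumption on the metric and to all orders in $\lp$. In Section 2 we obtain the transport law for the polarization on any background. In Section 3 we integrate it on the metric generated by an electromagnetic wave, and then turn to the main problem, the fully coupled system. There we recover the condition of \cite{HS} in the canonical theory, prove that it is also sufficient, and prove that covariance fixes the coupling to the extrinsic curvature. The results are collected in Section 4.

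\section{Transport of polarization on an arbitrary semiclassical geometry}

In this section the metric is given. We rewrite the effective equations as Maxwell equations with a current, and solve them for wavelengths that are short compared with the scale of the geometry.

\subsection{The effective Hamiltonian}

As in \cite{KP}, the metric is $ds^2=-dt^2+q_{ab}dx^adx^b$. We write $\sqrt q$ for $\sqrt{\det q}$, $e_{abc}$ for the volume element, $K_{ab}=\frac12\partial_tq_{ab}$ for the extrinsic curvature and $K$ for its trace. Three operators on spatial vectors will be used:
\begin{equation}
(CX)^a=e^{abc}\nabla_bX_c,\qquad (TX)^a=\frac{\partial_t(\sqrt q\,X^a)}{\sqrt q},\qquad \Theta^a{}_b=2K^a{}_b-K\delta^a_b .
\end{equation}
Let $\pi^a$ be the momentum conjugate to $A_a$, and put $D^a=-\pi^a/\sqrt q$ and $B=CA$. The effective Hamiltonian is
\begin{equation}\label{HKP}
H_{KP}=\frac12\int d^3x\sqrt q\,\left(D\cdot\hh^{-1}D+B\cdot\hh B\right),\qquad \hh=1+\sum_{n\geq1}c_nC^n,
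\end{equation}
with real coefficients $c_n$ of order $\lp^n$. This is the all orders Hamiltonian of \cite{KP04} with the flat curl replaced by that of $q_{ab}$. In this section the sum is cut at an arbitrary finite order. With $E_a=-\partial_tA_a$, Hamilton's equations give $D=\hh E$ and
\begin{equation}\label{eqs}
TB=-CE,\qquad T(\hh E)=\hh\,CB .
\end{equation}

We write $\lambda=c_1$. The equations of \cite{KP} are (\ref{eqs}) with $\hh=1+\lambda C$ and $\lambda=-2\xi\lp\sqrt q$, where $\xi$ is a phenomenological constant. The factor $\sqrt q$ depends on the spatial coordinates, and the invariant choice is $\lambda=-2\xi\lp$. To cover both, we study (\ref{eqs}) with arbitrary functions $c_n(t,\vec x)$.

\subsection{The field equations}

The density $\sqrt q\,e^{abc}\nabla_bX_c$ does not involve the metric. Therefore $TCX$ is the curl of the covector $\partial_t(q_{ab}X^b)=(TX+\Theta X)_a$, that is,
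\begin{equation}
[T,C]=C\Theta .
\end{equation}
The second equation in (\ref{eqs}) is then exactly
\begin{equation}\label{current}
\hh\,(TE-CB)=-\rr E,\qquad \rr=[T,\hh]=\sum_n\Big[(\partial_tc_n)C^n+c_n\sum_{j=1}^nC^j\Theta C^{n-j}\Big],
\end{equation}
to be compared with Maxwell's $TE-CB=0$.

For $\hh=1+\lambda C$ this determines when all Maxwell fields solve (\ref{eqs}). At any point we can choose a divergence free $E$ with $E=0$ and $\nabla_aE^b=v_aw^b$, where $v\cdot w=0$. Then $\rr E=v\times(\partial_t\lambda+\lambda\Theta)w$. For each $w$ there are two independent choices of $v$, so $\rr E$ always vanishes only if $\partial_t\lambda+\lambda\Theta=0$. For either choice of $\lambda\neq0$ above this means
\begin{equation}\label{K0}
K_{ab}=0,
\end{equation}
which is clearly also sufficient. In the wave equation of \cite{KP} the non covariant term is proportional to $\partial_t\det q$. We see that the trace free part of $K_{ab}$ breaks covariance as well.

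\subsection{Short wave solutions}

The wavelength and $\lp$ are both small compared with the scale of the geometry, but we do not expand in their ratio. Thus we replace $c_n$ by $\varepsilon^nc_n$, look for asymptotic solutions
\begin{equation}
E=\mathrm{Re}\left\{\mathcal A\,e^{i\Phi/\varepsilon}\left[\EE_+\epsilon_++\EE_-\epsilon_-+O(\varepsilon)\right]\right\},\qquad \epsilon_\pm=\frac{e_1\pm ie_2}{\sqrt2},
\end{equation}
and set $\varepsilon=1$ at the end. Here $\nabla\Phi=\omega e_3$ and $(e_1,e_2,e_3)$ is a right handed orthonormal frame.

At leading order $\varepsilon C$ acts as $i\omega\,e_3\times$, with eigenvalues $\pm\omega$ on $\epsilon_\pm$ and $0$ on $e_3$. Hence $\hh$ has eigenvalues $1$ and
\begin{equation}
h_\pm=1+\sum_nc_n(\pm\omega)^n .
\end{equation}
We assume $h_\pm>0$, which is positivity of the energy at the frequency considered. Then $\hh$ can be inverted order by order in $\varepsilon$, and (\ref{current}) is Amp\`ere's law with a current $J=\hh^{-1}\rr E$ of order $\varepsilon^0$.

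The terms of order $\varepsilon^{-1}$ are those of Maxwell theory. They give $\partial_t\Phi=-\omega$ and $B=e_3\times E$, so the rays are null geodesics and
\begin{equation}
\dot\omega=-K_{33}\,\omega,
\end{equation}
where the dot is $\partial_t+e_3\cdot\nabla$. We take for $\mathcal A$, $e_1$ and $e_2$ the amplitude and the transported polarization vectors of ordinary geometric optics \cite[\S22.5]{MTW}. With this choice the $\EE_\pm$ are constant along the rays when $J=0$.

The equations of order $\varepsilon^0$ can be solved for the next coefficient if and only if their projections on the kernel of the symmetric Maxwell symbol vanish. That kernel is spanned by $(\epsilon_s,e_3\times\epsilon_s)$, $s=\pm$. By our choice of $\mathcal A$, $e_1$ and $e_2$, the only terms left are $J$ and those in which a derivative falls on some $f=\EE_{s'}$. The latter give
\begin{multline*}
\bar\epsilon_s\cdot\left[\partial_tf\,\epsilon_{s'}-\nabla f\times(e_3\times\epsilon_{s'})\right]\\
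+(e_3\times\bar\epsilon_s)\cdot\left[\partial_tf\,e_3\times\epsilon_{s'}+\nabla f\times\epsilon_{s'}\right]=2\dot f\,\delta_{ss'} .
\end{multline*}
If $r_{ss'}$ is the leading matrix of $\rr$ in the basis $\epsilon_\pm$, we obtain
\begin{equation}\label{transport0}
2h_s\,\dot\EE_s=-\sum_{s'}r_{ss'}\EE_{s'} .
\end{equation}

The matrix elements $\Theta_{ss'}=\bar\epsilon_s\cdot\Theta\epsilon_{s'}$ are
\begin{equation}\label{Theta}
\Theta_{ss}=-K_{33}=\frac{\dot\omega}{\omega},\qquad \Theta_{+-}=\overline{\Theta_{-+}}=2\sigma,\qquad \sigma=\tfrac12(K_{11}-K_{22})-iK_{12},
\end{equation}
so that $\sigma$ is the shear of the foliation across the ray. In the off diagonal elements of (\ref{current}) the sum over $j$ alternates and only odd $n$ survive. Thus
\begin{equation}\label{r}
r_{ss}=\sum_n\Big(\partial_tc_n+nc_n\frac{\dot\omega}{\omega}\Big)(s\omega)^n,\qquad r_{+-}=-\overline{r_{-+}}=(h_+-h_-)\,\sigma .
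\end{equation}
Equations (\ref{transport0}) and (\ref{r}) hold on every background. When the $c_n$ do not depend on $\vec x$ we have $r_{ss}=\dot h_s$, and the amplitudes $\psi_\pm=\sqrt{h_\pm}\,\EE_\pm$ obey
\begin{equation}\label{transport}
\dot\psi_+=-\beta\sigma\,\psi_-,\qquad \dot\psi_-=\beta\bar\sigma\,\psi_+,\qquad \beta=\frac{h_+-h_-}{2\sqrt{h_+h_-}} .
\end{equation}
This evolution conserves $|\psi_+|^2+|\psi_-|^2$. The shear converts one helicity into the other.

To see what would be measured, introduce the direction $\theta$ of the polarization ellipse of $E$ and its degree of circular polarization $P$,
\begin{equation}
\theta=\tfrac12\arg\frac{\EE_-}{\EE_+},\qquad P=\frac{|\EE_+|^2-|\EE_-|^2}{|\EE_+|^2+|\EE_-|^2}.
\end{equation}
Let the wave be emitted with linear polarization along $e_1$, so that $\EE_+=\EE_-$ initially. At first order in $\lp$, and for any $\lambda(t,\vec x)$, equation (\ref{transport0}) gives
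\[
\frac{d}{dt}\ln\frac{\EE_+}{\EE_-}=-\omega\left[\partial_t\lambda+\lambda(K_{11}-K_{22}-K_{33})\right].
\]
The right hand side is real, and therefore
\begin{equation}\label{first}
\Delta\theta=0,\qquad P=-\int\omega\left(\partial_t\lambda+\lambda\,\Theta_{ab}e_1^ae_1^b\right)dt .
\end{equation}
On no background does linearly polarized light rotate at order $\lp\omega$.

\subsection{Light propagation on a Robertson--Walker background}

For $q_{ab}=a(t)^2\delta_{ab}$ we have $\sigma=0$ and $\omega=k/a$. The $\psi_\pm$ are constant, so $\EE_\pm\propto h_\pm^{-1/2}$. These factors are positive, and $\theta$ is constant to all orders in $\lp\omega$ for any expansion history. The effect is analogous to the amplitude birefringence of gravitational waves in Chern--Simons gravity \cite{AY}.

With $\lambda=-2\xi\lp a^3$, equation (\ref{first}) gives $P=2\xi\lp k(a^2-a_0^2)$, where the subindex $0$ refers to emission. This agrees with the solution found in \cite{KP}, whose dominant correction is $-i\xi\lp k(a^2-a_0^2)\,e_3\times\vec A_0$. That term was read there as a rotation. Because of the factor $i$ it oscillates in quadrature with the original wave, and it describes an ellipticity.

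\medskip
\noindent\textbf{Remarks:}
\begin{itemize}
\item For constant $\lambda$ and a source at redshift $z$ one finds $P=\lambda\omega z$, of order $10^{-22}\xi z$ for MeV photons. The large factor $\omega\times$distance of the Gambini--Pullin model is absent, so the bounds of \cite{GK,Stecker} do not carry over to $\xi$.
\item Geometric optics omits terms of order $\lp K_{ab}$ that do not grow with the frequency. A rotation of that size is not excluded.
\end{itemize}

\section{Covariance and back reaction effects}

Back reaction can be included in two ways. One may insert in (\ref{eqs}) a solution of the classical Einstein--Maxwell equations, as in \cite{KP}. Alternatively, one may let the corrected Hamiltonian drive both the field and the metric. We consider them in turn.

\subsection{Propagation on the metric generated by an electromagnetic wave}

The Raychaudhuri equation reads $\partial_tK=-K_{ab}K^{ab}-8\pi G_Nw$, with $w$ the electromagnetic energy density. Condition (\ref{K0}) thus fails in every open region where there is a field, weak or strong. The resulting change in the polarization of a short wave is given by (\ref{transport0}) and (\ref{first}).

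For constant $c_n$ the integration can be done explicitly on the exact plane wave \cite[\S35.11]{MTW},
\begin{equation}
ds^2=-dt^2+dz^2+L(u)^2(dx^2+dy^2),\qquad L''=-4\pi G_N\,w(u)L .
\end{equation}
Here $u=t-z$, $L=1$ for $u<0$, and we stay in the region $L>0$. One finds $\Theta_{ab}=-2(L'/L)\hat z_a\hat z_b$. The electric field of the wave and all its curls are orthogonal to $\hat z$. Hence $\rr E=0$, and the wave itself solves (\ref{eqs}) exactly.

Now let a weak ray enter the wave in the $xz$ plane, with frequency $\omega_0$ and at an angle $\vartheta\neq0$ to the $z$ axis. Conservation of $k_x$ and of $\omega-k_z$ gives
\begin{equation}
\omega=\omega_0\left[\sin^2(\vartheta/2)+L^{-2}\cos^2(\vartheta/2)\right].
\end{equation}
By reflection symmetry we may take $e_2$ along $y$ on the whole ray. Then $\Theta_{22}=\Theta_{12}=0$, so $\Theta_{+-}=\Theta_{++}$, and (\ref{Theta}) gives $\sigma=\dot\omega/2\omega$. The solution of (\ref{transport}) is
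\begin{equation}\label{exact}
\begin{pmatrix}\psi_+\\ \psi_-\end{pmatrix}=
\begin{pmatrix}\cos\chi&-\sin\chi\\ \sin\chi&\cos\chi\end{pmatrix}
\begin{pmatrix}\psi_+\\ \psi_-\end{pmatrix}_{\!0},\qquad
\chi=\int_{\omega_0}^{\omega}\frac{\beta(\nu)}{2\nu}\,d\nu .
\end{equation}
For $\hh=1+\lambda C$ this is $2\chi=\arcsin\lambda\omega-\arcsin\lambda\omega_0$. As a check, (\ref{exact}) then leaves a wave with $\EE_+=-\EE_-$ unchanged. This must be so, since for that wave $E$ points along $y$ and $\rr E=\lambda C\Theta E=0$.

For initial linear polarization at an angle $\varphi$ to the $xz$ plane, the lowest order in $\lp$ and $G_N$ is
\begin{equation}
\Delta\theta=0,\qquad P=-16\pi G_N\lambda\,\omega_0\cos^2\!\varphi\,\cos^2\frac{\vartheta}{2}\int_0^u(u-u')\,w(u')\,du' .
\end{equation}

\subsection{The coupled constraints}

We now let the metric be dynamical and set $16\pi G_N=1$. The canonical pairs are $(q_{ab},p^{ab})$ and $(A_a,\pi^a)$, and $K_{ab}$ stands for $(p_{ab}-\frac12p\,q_{ab})/\sqrt q$. All expressions will be gauge invariant, and we work on the Gauss surface $\nabla\cdot D=0$. The other classical constraints are
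\begin{align}
\HH_0&=\HH_g+\tfrac12\sqrt q\,(D^2+B^2),\qquad \HH_g=\sqrt q\,(K_{ab}K^{ab}-K^2-R),\\
V[\vec N]&=\int N^a\left[-2\nabla_bp^b{}_a-\sqrt q\,(D\times B)_a\right].
\end{align}
The bracket with $H_0[N]=\int N\HH_0$ produces the variations
\begin{equation}\label{flow}
\begin{aligned}
\delta q_{ab}&=2NK_{ab},&\qquad \delta(\sqrt q\,D)&=\sqrt q\,C(NB),\\
\delta K_{ab}&=\nabla_a\nabla_bN+N(\cdots),&\qquad \delta(\sqrt q\,B)&=-\sqrt q\,C(ND),
\end{aligned}
\end{equation}
where the dots are linear in $R_{ab}$ or quadratic in $K_{ab}$ or in $(D,B)$.

We keep the Gauss and vector constraints, as loop quantum gravity does, and allow general local corrections to the scalar one. Give weight 1 to $\nabla_a$, $K_{ab}$, $D^a$ and $B^a$, and weight 2 to $R_{ab}$. A \emph{local expression} is a polynomial in these fields and their covariant derivatives, contracted with $q^{ab}$ and $e^{abc}$, with constant coefficients and even in $(D,B)$. We consider formal series
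\begin{equation}\label{class}
\HH=\HH_0+\sum_{n\geq1}\lp^n\HH_n,
\end{equation}
where $\HH_n/\sqrt q$ is a local scalar of weight $n+2$, as dimensional analysis requires. Purely gravitational corrections are included.

The evolution preserves the constraints for arbitrary lapse when they are first class. Accordingly, we call $\HH$ \emph{anomaly free} if
\begin{equation}\label{closure}
\{H[N],H[M]\}=V[N\nabla M-M\nabla N+Y]+H[U]
\end{equation}
for some $U$ and $Y^a$ bilinear in $N$, $M$ and their derivatives. These are series that start at order $\lp$, with local coefficients of weight $n+1$ at order $\lp^n$. They are otherwise arbitrary, so deformed structure functions are allowed.

By \emph{flat data} we mean $q_{ab}=\delta_{ab}$, $K_{ab}=0$. The \emph{flat density} $\rho$ is the part of $\HH$ quadratic in $(D,B)$, evaluated on flat data. It starts with $\rho_0=\frac12(D^2+B^2)$. A rotationally invariant operator on divergence free fields is a function of $C$, so
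\begin{equation}
\int\rho=\frac12\int\left(D\cdot fD+B\cdot gB+2D\cdot mB\right),
\end{equation}
where $f$, $g$ and $m$ are power series in $\lp C$. Plane waves have $\omega^2=k^2(fg-m^2)$, evaluated at $C=\pm k$.

Finally, a \emph{curvature term} is one that contains $R_{ab}$, $\nabla_cK_{ab}$, a derivative of these, or two factors of $K_{ab}$. These are the ingredients of the Gauss--Codazzi equations. We will prove three statements.

\begin{itemize}
\item[\textit{i})] A given $\rho$ is the flat density of some anomaly free constraint if and only if
\begin{equation}\label{criterion}
fg-m^2=1 .
\end{equation}
In that case the purely gravitational part can be taken to be $\HH_g$.

\item[\textit{ii})] Every anomaly free constraint can be brought, by local canonical transformations and a rescaling $\HH\to(1-c\lp K)\HH$, to a form in which the part of $H[1]$ quadratic in the Maxwell field is
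\begin{equation}\label{rigid}
\frac12\int\sqrt q\,(D^2+B^2)+\text{curvature terms},
\end{equation}
to all orders in $\lp$. In these variables a test wave follows null geodesics and its polarization is parallel transported, in geometric optics and to all orders in $\lp\omega$.

\item[\textit{iii})] Let $X^1=D$ and $X^2=B$. If $\HH_1$ has no purely gravitational part, then (\ref{closure}) holds at order $\lp$ if and only if
\begin{multline}\label{H1}
\HH_1=\sqrt q\,\Big[s_{11}B\cdot CD-s_{22}D\cdot CB+s_{12}(B\cdot CB-D\cdot CD)\\
+\tfrac12s_{IJ}X^I\cdot\Theta X^J\Big]
\end{multline}
for a constant symmetric matrix $s_{IJ}$.
\end{itemize}

\noindent\textbf{The canonical transformations}
\medskip

Let $G$ be a series whose term of order $\lp^n$, $n\geq1$, is the integral of a local scalar of weight $n+1$. Define
\[
e^GF=F+\{G,F\}+\tfrac12\{G,\{G,F\}\}+\cdots .
\]
The bracket of integrals of weights $w_1$ and $w_2$ has weight $w_1+w_2-1$, so $e^G$ preserves the class (\ref{class}). It preserves products and brackets. It also fixes the Gauss and vector constraints, because $G$ is invariant under the transformations they generate. Hence it maps anomaly free constraints to anomaly free constraints. This way of producing first class systems has been used for gravity in \cite{ALM}.

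Denote by $H^{(0)}$ and $H^{(2)}$ the parts of $H$ of degree zero and two in the Maxwell field, and by $\delta_M$ the variation generated by $H^{(0)}[M]$ on flat data. On such data all the weight must be carried by derivatives of the lapse. Therefore
\begin{equation}\label{count}
\delta_Mq_{ab}=\sum_{n\geq1}\lp^n\,O(\partial^{n+1}M),\qquad
\delta_MK_{ab}=\partial_a\partial_bM+\sum_{n\geq1}\lp^n\,O(\partial^{n+2}M),
\end{equation}
where $O(\partial^jM)$ is linear in the derivatives of $M$ of order exactly $j$. In particular, a constant lapse does not move flat data.

Suppose now that $G$ is quadratic in the Maxwell field. Then $e^G$ does not change $H^{(0)}$, nor the parts of degree zero of $U$ and $Y$. The quadratic part of $\{G,H[N]\}$ is the electromagnetic bracket of $G$ with $H^{(2)}[N]$ plus the gravitational bracket of $G$ with $H^{(0)}[N]$. This has two consequences.

First, the new flat density depends only on $G$, $H^{(0)}$ and the old flat density.

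Second, for $N=1$ the gravitational bracket vanishes on flat data. So $\int\rho$ is transformed by the linear flow $\delta D=C\,\delta G/\delta B$, $\delta B=-C\,\delta G/\delta D$. On each eigenspace of $C$ this flow is generated by a traceless real $2\times2$ matrix, and it leaves the determinant $fg-m^2$ invariant.

\medskip
\noindent\textbf{The normal form of the flat density}
\medskip

Assume that $\rho=\rho_0+\lp^n\rho_n+O(\lp^{n+1})$. We first show that
\begin{equation}\label{normal}
\rho_n=\alpha_{IJ}X^I\cdot C^nX^J+\partial_a\partial_bt^{ab},
\end{equation}
with $\alpha_{IJ}$ constant and $t^{ab}$ local and quadratic in the fields.

In $\int N\rho_n$, integrate by parts until the first field $X=X^I$ of each term is undifferentiated. Terms with two or more derivatives on $N$ contribute to $t^{ab}$. Since $\nabla^2=-C^2$ on divergence free fields, terms with no derivative on $N$ have the form $NX^I\cdot C^nX^J$. In the terms with one derivative on $N$ we may assume that there is at most one Levi-Civita symbol. The possible contractions are then
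\[
\nabla N\cdot(X\times X'),\qquad \nabla N\cdot(X\cdot\nabla)X',\qquad X\cdot(\nabla N\cdot\nabla)X',
\]
with $X'$ of the form $C^jX^J$. The first integrates to $\int N(X\cdot CX'-CX\cdot X')$. The second integrates to $-\int X^aX'^b\partial_a\partial_bN$. The third differs from the second by $\nabla N\cdot(X\times CX')$, which is of the first type.

Up to a double divergence, $\rho_n$ is thus a combination of the monomials $\mu_j=C^jX^I\cdot C^{n-j}X^J$. For divergence free fields, $CX\cdot CX'=\partial_aX_b\,\partial_aX'_b-\partial_a\partial_b(X^aX'^b)$, and hence
\begin{equation}\label{second}
C^2X\cdot X'-2\,CX\cdot CX'+X\cdot C^2X'=\partial_a\partial_b\left(2X^aX'^b-\delta^{ab}X\cdot X'\right).
\end{equation}
The second differences of $\mu_j$ are therefore double divergences, and $\mu_j$ can be replaced by $(1-j/n)\mu_0+(j/n)\mu_n$. This proves (\ref{normal}).

Consider now
\begin{equation}\label{Gn}
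G_n=\int\sqrt q\left(\tfrac12s_{IJ}X^I\cdot C^{n-1}X^J+K_{ab}t^{ab}\right).
\end{equation}
By (\ref{flow}), the quadratic part of $\{G_n,H_0[N]\}$ on flat data is
\[
\int N\left[s_{11}B\cdot C^nD-s_{22}D\cdot C^nB+s_{12}(B\cdot C^nB-D\cdot C^nD)+\partial_a\partial_bt^{ab}\right].
\]
Choose $s_{11}=\alpha_{21}$, $s_{22}=-\alpha_{12}$ and $2s_{12}=\alpha_{22}-\alpha_{11}$. The transformation generated by $-\lp^nG_n$ leaves the lower orders alone and gives
\begin{equation}\label{tau}
\rho_n=\frac{\tau}{2}\left(D\cdot C^nD+B\cdot C^nB\right),\qquad \tau=\alpha_{11}+\alpha_{22}.
\end{equation}
At this stage $fg-m^2=1+2\tau\lp^nC^n+\cdots$. If $\tau=0$ we proceed to the next order. Since $fg-m^2$ is invariant, there are two cases. If (\ref{criterion}) holds, the successive transformations compose to a formal series $\Gamma$ that takes $\rho$ to $\rho_0$. If it fails, we reach (\ref{tau}) with $\tau\neq0$ at some order.

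In the first case, apply the construction to any constraint $\HH$ with gravitational part $\HH_g$ and flat density $\rho$. Then $\Gamma\HH$ and $\HH_0$ have the same gravitational part and the same flat density, and so do $\HH$ and $\Gamma^{-1}\HH_0$. The constraint $\Gamma^{-1}\HH_0$ is anomaly free, so (\ref{criterion}) is sufficient.

\medskip
\noindent\textbf{The closure condition on flat data}
\medskip

Take the quadratic part of (\ref{closure}) on flat data, with $D$ and $B$ of compact support. Only the values of the lapses near this support matter, so we may use $N=1$ and a polynomial $M$. Since the gravitational constraints vanish on flat data, we get
\begin{equation}\label{master}
\Big\{\int\rho,\int M\rho\Big\}+\delta_MH^{(2)}[1]=\int\left[U\rho-(\nabla M+Y)\cdot(D\times B)\right].
\end{equation}
The bracket is the electromagnetic one. Here $U$ and $Y$ are evaluated at zero field, so their terms of order $\lp^n$ are $O(\partial^{n+1}M)$.

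Let $M=z$, the lapse of a boost \cite{RT}. Then $\delta_M$, $U$ and $Y$ vanish, and
\begin{equation}\label{boost}
\Big\{\int\rho,\int z\rho\Big\}=-\int(D\times B)_z
\end{equation}
with no corrections at any order. We insert (\ref{tau}) and define
\[
I_j=\int z\,C^jD\cdot C^{n+1-j}B,\qquad Z=\int(D\times C^nB)_z .
\]
Integration by parts gives $I_1-I_0=-Z$, and then (\ref{second}) gives $I_{j+1}-I_j=-Z$ for $0\leq j\leq n$. By (\ref{flow}), the order $\lp^n$ of (\ref{boost}) is
\begin{equation}
0=\tau(I_{n+1}-I_0)-\frac{\tau}{2}(I_0-I_1+I_n-I_{n+1})=-(n+2)\,\tau Z .
\end{equation}
For $B\neq0$ and $D=C^2(C^nB\times\hat z)$ one has $Z=\int|\partial_zC^nB|^2>0$. Hence $\tau=0$ at every order, and statement \textit{i}) is proved.

\medskip
\noindent\textbf{The coupling to the extrinsic curvature}
\medskip

We now use (\ref{master}) with a quadratic $M$. By (\ref{count}), the only corrections that survive are those of order $\lp$ in $\delta_Mq_{ab}$, $U$ and $Y$. We remove them first.

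The correction to $\delta_Mq_{ab}$ comes from the terms $\nabla^a\nabla^bK_{ab}$ and $\nabla^2K$ of $\HH_1$. By (\ref{flow}), they are cancelled by a transformation with $G=\lp\int\sqrt q\,(b_1K_{ab}K^{ab}+b_2K^2)$. Rotational invariance leaves $Y=0$ and $U=c\lp\nabla^2M$ at this order. The rescaling $\HH\to(1-c\lp K)\HH$ keeps the constraints first class and adds no linear terms to $\HH_1$. It changes $U$ by $-c\lp\,\delta_MK=-c\lp\nabla^2M$, and so cancels it.

Next we reduce $\rho$ to $\rho_0$, which is possible by \textit{i}) and does not undo these steps. Covariant derivatives commute up to curvature terms, so the quadratic part of the constraint is now
\[
\HH^{(2)}=\sqrt q\left[\tfrac12(D^2+B^2)+K_{ab}W^{ab}\right]+\text{curvature terms},
\]
where the symmetric tensor $W^{ab}$ contains only $D$, $B$ and their derivatives. The first term of (\ref{master}) equals its right hand side, as in Maxwell theory. In the second term $\delta_Mq_{ab}=0$, while $\delta_MK_{ab}=\partial_a\partial_bM$ is an arbitrary constant symmetric tensor. Curvature terms do not contribute to this variation. Thus
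\begin{equation}\label{W}
\int W^{ab}=0
\end{equation}
in flat space, for all divergence free fields of compact support.

It follows that $W^{ab}$ is a divergence. Indeed, at each order any component can be written, up to a divergence, as $X^I\cdot Q_{IJ}X^J$, with constant coefficient operators such that $Q_{IJ}^\dagger=Q_{JI}$. Then (\ref{W}) says that $CQ_{IJ}C=0$. Let $Q(k)$ be the polynomial symbol of one of these operators, and let $\mathsf k$ be the matrix of $k\times$.

A polynomial vector parallel to $k$ is a polynomial multiple of $k$, and one orthogonal to $k$ is the cross product of $k$ with a polynomial vector. So $\mathsf kQ\mathsf k=0$ gives $Q\mathsf k=kw^T$. Applying this to $k$ gives $w\cdot k=0$, and hence $w^T=u^T\mathsf k$. Then $(Q-ku^T)\mathsf k=0$, so that
\[
Q=ku^T+vk^T
\]
with $u$ and $v$ polynomial. Between divergence free fields the second term vanishes and the first gives a divergence. Averaging over rotations, we obtain $W^{ab}=\partial_cS^{abc}$ with $S^{abc}$ a local tensor.

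On a general geometry, therefore, $\int\sqrt q\,K_{ab}W^{ab}$ equals $-\int\sqrt q\,S^{abc}\nabla_cK_{ab}$ up to curvature terms, and is itself a sum of curvature terms. This proves (\ref{rigid}).

A curvature term of order $\lp^n$ in (\ref{rigid}) has at most $n-2$ derivatives on the Maxwell fields. It contributes at most $n-1$ derivatives to their evolution equations, and is $O(\varepsilon)$ in the scaling of Section 2.3. The rays and the transport law are determined at orders $\varepsilon^{-1}$ and $\varepsilon^0$, so they are those of Maxwell theory. This completes the proof of \textit{ii}).

For \textit{iii}) we use the same argument at order $\lp$ only. Here $b_1=b_2=0$. The part of (\ref{closure}) of order $\lp$ and degree zero says that $\int U\HH_g+V[Y]$ vanishes identically at zero Maxwell field. Its variation with respect to $q_{ab}$ on flat data gives $\partial_a\partial_bU-\delta_{ab}\nabla^2U=0$ for every $M$, so $c=0$ as well.

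Hence $H_1[N]-\{G_1,H_0[N]\}=\int N\sqrt q\,K_{ab}W^{ab}$, since weight 3 leaves no room for $t^{ab}$, for curvature terms or for quartic terms. This $W^{ab}$ contains no derivatives and is a divergence, so it vanishes. Evaluating $\{G_1,H_0[N]\}$ with (\ref{flow}) gives (\ref{H1}). Conversely, (\ref{H1}) is the first order of $e^{\lp G_1}\HH_0$, which is anomaly free.

\subsection{The field equations: covariant photon propagation with back reaction}

The Gambini--Pullin Hamiltonian has $f=g\neq1$ and $m=0$. By \textit{i}), no terms added within the class (\ref{class}) can make it anomaly free while keeping its flat density.

The Hamiltonian (\ref{HKP}), with constant $c_n$, has $f=\hh^{-1}$, $g=\hh$ and $m=0$, so it satisfies (\ref{criterion}). Its first order density is $\frac{\lambda}{2}\sqrt q\,(B\cdot CB-D\cdot CD)$, which lacks the last term of (\ref{H1}). By \textit{iii}), its coupling to Einstein gravity is anomalous. Among the terms containing the Maxwell field, exactly one cures this at first order without changing the flat density:
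\begin{equation}\label{missing}
\Delta\HH=\frac{\lambda}{2}\sqrt q\,\left(2K_{ab}-Kq_{ab}\right)D^aB^b .
\end{equation}

A completion to all orders is generated by
\begin{equation}
G=\frac12\int\sqrt q\;D\cdot\frac{\ln\hh}{C}\,B ,
\end{equation}
which is local order by order because $\ln\hh$ has no constant term. Since $\{G,q_{ab}\}=0$, $\{G,A\}=\frac12(\ln\hh)A$ and $\{G,D\}=-\frac12(\ln\hh)D$, the transformed variables are
\begin{equation}
\tilde q_{ab}=q_{ab},\qquad \tilde A=\hh^{1/2}A,\qquad \tilde D=\hh^{-1/2}D,\qquad \tilde p^{ab}=e^Gp^{ab}.
\end{equation}
The constraint $e^G\HH_0$ is
\begin{equation}\label{complete}
\HH=\HH_g(q,\tilde p)+\tfrac12\sqrt q\left(|\hh^{-1/2}D|^2+|\hh^{1/2}B|^2\right).
\end{equation}
For unit lapse the second term integrates to $H_{KP}$ on every 3-metric. The first term is $\HH_g(q,p)+2K_{ab}(\tilde p-p)^{ab}$ plus a term quartic in the Maxwell field, and its first order correction is (\ref{missing}).

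Because the metric is not transformed, (\ref{complete}) satisfies (\ref{closure}) with $U=Y=0$. The variables $(q,\tilde p,\tilde A,\tilde D)$ obey the classical Hamilton equations for any lapse and shift. The general solution of the back reaction problem is therefore obtained by taking any solution of the Einstein--Maxwell equations, with potential $\tilde A$, and setting $A=\hh^{-1/2}\tilde A$ on each slice. The spacetime metric and $\tilde F=d\tilde A$ do not depend on the foliation, although $A$ does.

The $\psi_\pm$ of Section 2 are the helicity amplitudes of $\tilde D$, and they are now constant along the rays. The added terms thus cancel the shear coupling in (\ref{transport}).

\section{Summary and conclusions}

Two problems have been treated:
\begin{enumerate}
\item The propagation of light, according to the semiclassical equations of \cite{KP} and their extension to all orders, on any given metric.
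\item The consistency of local Planck scale corrections when the metric and the Maxwell field evolve together.
\end{enumerate}

For the first we obtained the transport law (\ref{transport0})--(\ref{transport}) and integrated it on Robertson--Walker metrics and on the metric of an electromagnetic plane wave. The rotation angle asked for in \cite{KP} vanishes at order $\lp\omega$. The predicted effect is the circular polarization (\ref{first}).

For the second we showed that the dispersion relation is the only obstruction to an anomaly free coupling. When it is the standard one, any such coupling is equivalent to the minimal one up to curvature terms. These start at order $\lp^2$ and cannot be excluded by covariance, since covariant couplings of the field to the Riemann tensor exist and are birefringent \cite{DH}.

The results of Section 2 hold in geometric optics, and those of Sections 3.2 and 3.3 hold as formal series in $\lp$. We have not included charged matter. If charges couple to $\tilde A$ in the completed theory, the factors $h_\pm^{-1/2}$ of Section 2.4 are unobservable as well. Nor have we derived (\ref{complete}) from a quantum state.

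Finally, the loss of covariance found in \cite{KP} can be traced to a definite term. As was remarked there, a weave approximates the 3-metric but gives no control of its momentum, and the missing term (\ref{missing}) is linear in that momentum. A calculation with states peaked on both variables that reproduces the flat density of \cite{KP}, and leaves pure gravity unchanged at order $\lp$, must also produce (\ref{missing}) with exactly this coefficient if it is to be anomaly free.

\end{document}
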